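\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The inhomogeneous Thue--Roth inequality with moving targets]{A short proof of the inhomogeneous Thue--Roth inequality with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J68; Secondary 11J87}
\keywords{Inhomogeneous approximation, moving targets, Subspace Theorem}

\begin{abstract}
Fix a finitely generated group $\Gamma\subset\Qbar^\times$, algebraic numbers $\delta\neq0$ and $\beta\notin\Q$, and $\eps>0$. A theorem of Kumar, from which Bhat removed the side conditions, states that
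$$
0<|\delta qu+\beta-p|<H(u)^{-\eps}|q|^{-d-\eps},\qquad d=[\Q(u):\Q],
$$
has only finitely many solutions $(u,q,p)\in\Gamma\times\Z^2$ with $q\neq0$. We prove this in about a page, with one application of the Subspace Theorem. The proof needs neither the $S$-unit equation theorem nor a descent through subfields.
\end{abstract}
\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from a complex number $x$ to $\Z$, and $H$ for the absolute Weil height on $\Qbar\subset\C$. Mahler \cite{mahler} proved that if $\alpha>1$ is rational and not an integer, then for each $\eps>0$ the inequality $\|\alpha^n\|<2^{-\eps n}$ fails for all large $n$. Corvaja and Zannier \cite{corv} extended this to all real algebraic $\alpha>1$ no power of which is a Pisot number. They deduced it from a Thue--Roth inequality with moving targets, that is, a lower bound for $\|\delta qu\|$ in which $u$ varies in a finitely generated group.

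Kumar \cite{kumar} found an inhomogeneous version of that inequality, which has no exceptions of Pisot type. The purpose of this note is to give a short proof of it, in the following form.

\begin{theorem}\label{main}
Fix a finitely generated subgroup $\Gamma$ of $\Qbar^\times$, numbers $\delta\in\Qbar^\times$ and $\beta\in\Qbar\setminus\Q$, and a real number $\eps>0$. Consider the solutions $(u,q,p)\in\Gamma\times\Z^2$, with $q\neq0$, of
\begin{equation}\label{ineq}
|\delta qu+\beta-p|<\frac{1}{H(u)^{\eps}|q|^{d+\eps}},\qquad d=[\Q(u):\Q].
\end{equation}
\begin{enumerate}
\item[(a)] The product $qu$ takes only finitely many values on these solutions.
\item[(b)] Only finitely many of these solutions have $\delta qu+\beta-p\neq0$.
\end{enumerate}
\end{theorem}

Kumar's theorem \cite[Theorem 1.1]{kumar} is part (b) under the further assumptions $\beta\in(0,1)$ and $|\delta qu|>1$. Bhat \cite[Theorem 2(a)]{bhat} showed that these assumptions can be dropped. Part (a) is what our argument gives directly, and (b) follows from it at once.

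Kulkarni, Mavraki and Nguyen \cite{kul} solved Mahler's problem for linear combinations of powers. For the particular combination $\lambda\alpha^n+\beta$, part (a) recovers Kumar's transcendence criterion \cite[Theorem 1.2]{kumar}, with no need to check that $\lambda\alpha^n+\beta\notin\Z$.

\begin{theorem}\label{trans}
Suppose that $\lambda\in\Qbar^\times$, $\beta\in\Qbar\setminus\Q$ and $\eps>0$. Every real number $\alpha>1$ which satisfies $\|\lambda\alpha^n+\beta\|<2^{-\eps n}$ for infinitely many positive integers $n$ is transcendental.
\end{theorem}

The proof in \cite{kumar} follows the plan of \cite{corv}. The Subspace Theorem gives a linear relation between $1$, $p$ and the conjugates of $qu$. A case analysis removes $1$ and $p$ from the relation, the $S$-unit equation theorem moves $u$ into a smaller field, and the argument is repeated. Altogether the Subspace Theorem is applied at five points and the $S$-unit equation theorem at three. Bhat's treatment is designed for systems of inequalities. Its framework \cite[\S\S2--3.2]{bhat} includes both of these theorems, together with a description of rational subspaces and their equations by means of the trace form.

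In the proof below, the relation given by the Subspace Theorem is never examined. We show that, whatever relations already hold, the Subspace Theorem gives one more. This cannot go on forever in a finite-dimensional space. To choose the linear forms, we only need to know whether the conjugates of $qu$ span both $1$ and $p$.

Several ingredients are borrowed. The conjugate linear forms at the archimedean places come from \cite[Lemma 3]{corv}. From \cite{kumar} we take the extra coordinate $1$, the use of an automorphism that moves $\beta$, and the remark that a relation such as \eqref{one} restricts the prime factors of $q$. Passing to a span of minimal dimension is a standard device, used in this context in \cite[\S3]{kul}. The Subspace Theorem inside a subspace and the Galois action on linear forms both appear in \cite{bhat}. Exchanging a large coordinate for the constant $1$, as in Case 2 below, is adapted from the proof of the $S$-unit equation theorem \cite{evertse,vdps}.

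\section{Preliminaries}

Fix a finite Galois extension $K\subset\C$ of $\Q$ which contains $\Gamma$, $\delta$ and $\beta$. Let $M_K$ be its set of places and $M_\infty$ the subset of archimedean ones. For $v\in M_K$ above the place $v_0$ of $\Q$, put
$$
|x|_v=|\mathrm{Norm}_{K_v/\Q_{v_0}}(x)|_{v_0}^{1/[K:\Q]}.
$$
Then $\prod_v|x|_v=1$ for $x\in K^\times$. The heights of $x\in K$ and of a non-zero vector $\bx\in K^m$ are
$$
H(x)=\prod_{v\in M_K}\max\{1,|x|_v\},\qquad H(\bx)=\prod_{v\in M_K}\max_i|x_i|_v .
$$
We use the following standard facts \cite[Chapter 1]{bomb}. Conjugate numbers have equal height, $H(xy)\le H(x)H(y)$, and $|x|\le H(x)^{[\Q(x):\Q]}$. A subset of $K$ of bounded height is finite (Northcott's theorem).

Since $K$ is Galois over $\Q$, each $v\in M_\infty$ is given by $|x|_v=|\rho_v^{-1}(x)|^{[K_v:\mathbb{R}]/[K:\Q]}$ for some $\rho_v\in\Gal(K/\Q)$, which we fix. The exponents add up to $1$, so
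\begin{equation}\label{arch}
\prod_{v\in M_\infty}|\rho_v(x)|_v=|x|\qquad(x\in K).
\end{equation}

Since $\Gamma$ is finitely generated, we can fix a finite set of places $S\supset M_\infty$ such that
\begin{equation}\label{units}
|\tau(u)|_v=1\qquad\text{for all } u\in\Gamma,\ \tau\in\Gal(K/\Q),\ v\notin S.
\end{equation}
Let $\mathcal{O}_S=\{x\in K:|x|_v\le1\text{ for all }v\notin S\}$. The only deep result we need is the Subspace Theorem.

\begin{theorem}[Schmidt, Schlickewei]\label{subspace}
Let $m\ge2$ and $\eta>0$. Suppose that for every $v\in S$ we are given a basis $L_{v,1},\dots,L_{v,m}$ of the space of linear forms on $K^m$. Then finitely many hyperplanes of $K^m$ contain all the non-zero $\bx\in\mathcal{O}_S^m$ with
$$
\prod_{v\in S}\prod_{i=1}^m|L_{v,i}(\bx)|_v<H(\bx)^{-\eta}.
$$
\end{theorem}

This is the usual projective statement \cite[Theorem 7.2.2]{bomb} restricted to $\bx\in\mathcal{O}_S^m$, for which $\prod_{v\in S}\max_i|x_i|_v\ge H(\bx)$.

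\section{A key lemma for the proof of Theorem \ref{main}}

Decreasing $\eps$ only enlarges the set of solutions of \eqref{ineq}, so we assume that $\eps\le1$.

Let $k\subset K$ be a subfield of degree $d$, with embeddings $\sigma_1,\dots,\sigma_d\colon k\to K$. Call an infinite set $\cB$ of solutions of \eqref{ineq} \emph{admissible} (for $k$) if its triples all have $\Q(u)=k$ and give pairwise distinct values of $qu$. We regard
$$
1,\qquad p,\qquad z=qu,\qquad z_i=q\sigma_i(u)\quad(1\le i\le d)
$$
as functions from $\cB$ to $\mathcal{O}_S$. Let $E(\cB)$ be the $K$-vector space of functions on $\cB$ spanned by $1,p,z_1,\dots,z_d$.

\begin{lemma}\label{key}
If $\cB$ is admissible, then some non-zero element of $E(\cB)$ vanishes on an infinite subset of $\cB$.
\end{lemma}

\begin{proof}
Constants implied by $\ll$ are independent of the triple in $\cB$. Put $E=E(\cB)$, and let $W\subset E$ be the span of $z_1,\dots,z_d$. Number the embeddings so that $z_1,\dots,z_r$ is a basis of $W$. By \eqref{units} and the product formula, for every $i$ we have
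\begin{equation}\label{norm}
\prod_{v\in S}|z_i|_v=N,\qquad\text{where } N:=\prod_{v\in S}|q|_v\le|q|.
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{There are bases $B_v$ of $E$, for $v\in S$, such that on an infinite subset of $\cB$}
\begin{equation}\label{small}
\Pi:=\prod_{v\in S}\prod_{f\in B_v}|f|_v\ll H(z)^{-\eps}.
\end{equation}

\smallskip
\noindent\textbf{Case 1: $W\neq E$.}
We first note that $\gamma-p\notin W$ for every constant $\gamma\in K\setminus\Q$. Indeed, choose $\tau\in\Gal(K/\Q)$ with $\tau(\gamma)\neq\gamma$. Composition with $\tau$ permutes $z_1,\dots,z_d$, so it preserves $W$. If $W$ contained $\gamma-p$, it would therefore contain $\tau(\gamma)-p$. It would then contain $1$ and $p$, contrary to $W\neq E$.

Define
$$
g_v=\begin{cases}
\rho_v(\delta z+\beta-p)&\text{if } v\in M_\infty,\\
\beta-p&\text{if } v\in S\setminus M_\infty.
\end{cases}
$$
Modulo $W$, each $g_v$ equals $\gamma-p$ for a conjugate $\gamma$ of $\beta$. Hence $z_1,\dots,z_r,g_v$ are linearly independent, and together with $1$ they span $E$. So one of the sets $\{z_1,\dots,z_r,g_v\}$ and $\{z_1,\dots,z_r,g_v,1\}$ is a basis of $E$, and we take it as $B_v$.

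The function $1$ does not affect $\Pi$, and $|g_v|_v\le\max\{1,|\beta|_v\}$ at the finite places. Thus \eqref{norm}, \eqref{arch} and \eqref{ineq} give, on all of $\cB$,
$$
\Pi=N^r\prod_{v\in S}|g_v|_v\ll|q|^d\,|\delta z+\beta-p|<\bigl(|q|H(u)\bigr)^{-\eps}\le H(z)^{-\eps}.
$$

\smallskip
\noindent\textbf{Case 2: $W=E$.}
Now there are constants $c_i\in K$ such that
\begin{equation}\label{one}
1=c_1z_1+\dots+c_rz_r
\end{equation}
on $\cB$, and we may assume that $c_1\neq0$. Dividing by $q$ and using \eqref{units}, we get $|q|_v^{-1}\le\max_i|c_i|_v$ for $v\notin S$. This maximum is $1$ for all but finitely many $v$, so $N=\prod_{v\notin S}|q|_v^{-1}\ll1$.

On some infinite subset of $\cB$, the set $T=\{v\in S:|z_1|_v>1\}$ does not depend on the triple. Take
$$
B_v=\begin{cases}
\{1,z_2,\dots,z_r\}&\text{if } v\in T,\\
\{z_1,z_2,\dots,z_r\}&\text{if } v\in S\setminus T.
\end{cases}
$$
Both sets are bases of $E$, because $c_1\neq0$. Since $z_1$ takes values in $\mathcal{O}_S$, on that subset we have $\prod_{v\in T}|z_1|_v=H(z_1)=H(z)$. Hence \eqref{norm} gives
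$$
\Pi=N^r/H(z)\ll H(z)^{-\eps},
$$
and the Claim is proved.

\medskip
Choose a basis $x_1,\dots,x_m$ of $E$ among $1,p,z_1,\dots,z_d$, with $x_1=1$. Here $m\ge2$, as $z\in E$ is not constant. The vector $\bx=(x_1,\dots,x_m)$ takes non-zero values in $\mathcal{O}_S^m$. By \eqref{ineq} we have $|p|\le|\delta z|+|\beta|+1\ll H(z)^d$, and therefore
$$
H(\bx)\le H(p)H(z_1)\cdots H(z_d)\ll H(z)^{2d}.
$$
The values of $z$ are distinct, so $H(z)\to\infty$ along $\cB$ by Northcott's theorem. It follows from \eqref{small} that $\Pi<H(\bx)^{-\eps/(3d)}$ for infinitely many triples in $\cB$.

Each $B_v$ consists of $m$ linearly independent linear forms in $x_1,\dots,x_m$. By Theorem \ref{subspace}, there are $a_1,\dots,a_m\in K$, not all zero, such that $a_1x_1+\dots+a_mx_m$ vanishes at infinitely many triples in $\cB$. This is a non-zero element of $E$, since the $x_i$ form a basis.
\end{proof}

\section{Proofs}

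\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a) is false. As $K$ has only finitely many subfields, there is an admissible set $\cB$ for one of them. Choose such a set with $\dim E(\cB)$ as small as possible. By Lemma \ref{key}, some non-zero $f\in E(\cB)$ vanishes on an infinite subset $\cB'\subset\cB$, which is again admissible. The restriction map $E(\cB)\to E(\cB')$ is surjective and has $f$ in its kernel. Hence $\dim E(\cB')<\dim E(\cB)$, a contradiction. This proves (a).

The right side of \eqref{ineq} is at most $1$, so each value of $qu$ allows at most two values of $p$. By (a), the non-zero values of $|\delta qu+\beta-p|$ on the solutions are therefore at least some constant $c>0$. The solutions in (b) then satisfy $(H(u)|q|)^{\eps}<1/c$. By Northcott's theorem this leaves finitely many pairs $(u,q)$, and hence finitely many triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
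Assume that $\alpha$ is algebraic, and choose $\eps'>0$ with $H(\alpha)^{\eps'}\le2^{\eps}$. For infinitely many $n$ there is an integer $p_n$ with
$$
|\lambda\alpha^n+\beta-p_n|<2^{-\eps n}\le H(\alpha^n)^{-\eps'}.
$$
The triples $(\alpha^n,1,p_n)$ thus solve \eqref{ineq} with $\Gamma=\alpha^{\Z}$, $\delta=\lambda$ and $\eps'$ in place of $\eps$. The numbers $\alpha^n$ are pairwise distinct, which contradicts Theorem \ref{main}(a).
\end{proof}

\end{document}
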